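\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}

\title[Semigroups with polynomial Jacobi parameters]{Semigroups with polynomial Jacobi parameters: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich and M{\l}otkowski determined the classical, free, and two-state free convolution semigroups whose Jacobi parameters are polynomials in the time $t$. We derive all three classifications from one elementary lemma. The cumulant series of any measure satisfies a Riccati equation up to an error term which does not depend on $t$. If the Jacobi parameters are polynomials, the error is divisible by a non-constant polynomial in $t$, and so is zero. The same computation, with no error term, proves the converse statements.
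\end{abstract}

\maketitle

\section{Introduction.}

The monic orthogonal polynomials of a probability measure obey a three-term recursion, whose coefficients $\beta_n, \gamma_n$ are the Jacobi parameters of the measure. Along a convolution semigroup $\{\mu_t\}$ they become functions of $t$. For the gamma semigroup,
\[
\beta_n(t) = 2n + t, \qquad \gamma_n(t) = (n+1)(n+t),
\]
whereas for the difference of two independent Poisson variables with mean $t/2$,
\[
\gamma_0(t) = t, \qquad \gamma_1(t) = 1 + 2t, \qquad \gamma_2(t) = 3(1+t) - \frac{3}{1+2t}.
\]
When do no denominators appear? Anshelevich and M{\l}otkowski \cite{AM12} proved that this happens exactly for the Meixner distributions. They also answered the question for the free convolution, where one obtains the free Meixner distributions, and for the two-state free convolution of \cite{BLS96}, where they found an eight-parameter family of pairs of measures. These are Corollary~4, Theorem~1 and Theorem~6 in the arXiv version of their paper. Here we prove all three results, in both directions, by a single argument.

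In \cite{AM12}, the free and two-state theorems are deduced from a formula of M{\l}otkowski \cite{Mlo09}, which expands cumulants in terms of Jacobi parameters as sums over labelled non-crossing partitions. The two-state proof is an induction which analyzes four such sums at every step. The classical theorem has a separate proof, which also applies to the free case. It computes four moments, establishes a uniqueness statement, and then compares the given semigroup with the Meixner semigroups and their non-positive analogs, whose Jacobi parameters are taken as known.

The proof below needs no partitions and no previously known semigroups. From the cumulants of an \emph{arbitrary} measure we build explicit power series which satisfy a three-term recursion, with coefficients linear in $t$, up to an error. Lemma~\ref{Lemma:Main} says that polynomial Jacobi parameters force the error to vanish. Once it vanishes, the Jacobi parameters can be read off from the recursion. Apart from the definition of cumulants, we use only the textbook facts listed in Section~\ref{Subsec:Jacobi}.

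Several ingredients are borrowed. The exact recursion is the tableau of Stieltjes and Rogers, see Section~2 of \cite{IZ10}. Our one-state series are the columns of Riordan arrays, and the arrays satisfying the exact recursion were described by Peart and Woan \cite{PW00}. The exact Riccati equation goes back to Meixner \cite{Mei34}; for its free and two-state forms see \cite{BB06} and Proposition~8 of \cite{AM12}. Generating functions were used for the converse half of the two-state theorem in Section~3 of \cite{AM10}, and the series $U$, $\wt{U}$ below correspond to the once-stripped semigroups of \cite{Ans15}. The idea of concluding by a comparison of degrees in $t$ comes from \cite{AM12}. What we add is to keep the error term, so that the computation which constructs the semigroups also shows that there are no others.

\section{Background.}

\subsection{Jacobi parameters.}
\label{Subsec:Jacobi}
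By a measure we mean a probability measure $\nu$ on $\R$ with finite moments $s_k(\nu)$ of all orders. Two real sequences $\beta_n, \gamma_n$ define monic polynomials by $P_{-1} = 0$, $P_0 = 1$ and
\begin{equation}
\label{Three-term}
x P_n = P_{n+1} + \beta_n P_n + \gamma_{n-1} P_{n-1}.
\end{equation}
The sequences are \emph{Jacobi parameters} of $\nu$, written
\[
J(\nu) =
\begin{pmatrix}
\beta_0, & \beta_1, & \beta_2, & \ldots \\
\gamma_0, & \gamma_1, & \gamma_2, & \ldots
\end{pmatrix},
\]
if the $P_n$ are orthogonal with respect to $\nu$. Then $\beta_0$ is the mean and $\gamma_0$ the variance of $\nu$.

The following facts are standard \cite{Akh65,Chi78}. Orthogonality is equivalent to $\int P_n \,d\nu = 0$ for all $n \geq 1$, and it implies $\int P_n^2 \,d\nu = \gamma_0 \cdots \gamma_{n-1}$. Hence
\begin{equation}
\label{Positivity}
\text{the first non-positive $\gamma_n$, if there is one, is zero.}
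\end{equation}
A zero occurs when $\nu$ has finite support, and the later columns of $J(\nu)$ are then arbitrary. Any sequences satisfying \eqref{Positivity} are the Jacobi parameters of a measure (Favard's theorem), and this measure is unique if $\gamma_n = O(n^2)$ (Carleman's criterion).

A family $\{\nu_t\}$ has \emph{polynomial Jacobi parameters} if there are $\beta_n(t), \gamma_n(t) \in \R[t]$, of any degrees, whose values at each $t \in \N$ are Jacobi parameters of $\nu_t$.

\subsection{Generating functions.}
All series are formal. We use two conventions:
\begin{align*}
\text{ordinary:} && e_k &= z^k, & Df &= (f - f(0))/z; \\
\text{exponential:} && e_k &= z^k/k!, & Df &= df/dz.
\end{align*}
In both, $D e_0 = 0$ and $D e_{k+1} = e_k$, and the \emph{moment series} of $\nu$ is $\sum_{k \geq 0} s_k(\nu) e_k$.

Expand $x^k = \sum_{n \leq k} a_{k,n} P_n$. By \eqref{Three-term},
\[
a_{0,n} = \delta_{0,n}, \qquad a_{k+1,n} = a_{k,n-1} + \beta_n a_{k,n} + \gamma_n a_{k,n+1}.
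\]
So the $a_{k,n}$ are polynomials in the parameters, and $f_n = \sum_k a_{k,n} e_k$ are the only series of the form $e_n + O(z^{n+1})$ which satisfy
\begin{equation}
\label{Tableau}
D f_n = f_{n-1} + \beta_n f_n + \gamma_n f_{n+1} \qquad (n \geq 0, \ f_{-1} = 0).
\end{equation}
The linear functional $x^k \mapsto a_{k,0}$ sends $P_0$ to $1$ and every other $P_n$ to $0$. Therefore
\begin{equation}
\label{Criterion}
\nu \text{ has Jacobi parameters } \beta_n, \gamma_n
\iff
\nu \text{ has moment series } f_0.
\end{equation}

\subsection{Cumulants and convolutions.}
If $m$ is the exponential moment series of $\mu$, the classical cumulants are defined by $\log m = \sum_{k \geq 1} r_k^\ast z^k/k!$, that is, by
\begin{equation}
\label{Classical-cumulants}
Dm = m \sum_{k \geq 1} r_k^\ast \frac{z^{k-1}}{(k-1)!}.
\end{equation}
If $m, \wt{m}$ are the ordinary moment series of $\mu, \wt{\mu}$, the free cumulants $r_k$ of $\mu$ and the two-state free cumulants $R_k$ of $(\wt{\mu}, \mu)$ are defined by
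\begin{equation}
\label{Free-cumulants}
Dm = m \sum_{k \geq 1} r_k (zm)^{k-1}, \qquad
D\wt{m} = \wt{m} \sum_{k \geq 1} R_k (zm)^{k-1}.
\end{equation}
Coefficient by coefficient, these are the defining recursions in Section~3 of \cite{BLS96}. Moments and cumulants determine each other. The first two cumulants are the mean and the variance (of $\wt{\mu}$, in the case of $R_k$). We put $R^\mu(z) = \sum r_k z^k$ and $R^{\wt{\mu},\mu}(z) = \sum R_k z^k$.

The convolution $\ast$ adds the $r_k^\ast$, the free convolution $\boxplus$ adds the $r_k$, and the two-state free convolution $\boxplus_c$ of pairs adds both the $r_k$ and the $R_k$. Accordingly, a $t$-th convolution power is a measure, or pair, whose cumulants are $t$ times the given ones. It exists for every $t \in \N$. \emph{Infinite divisibility} means that it exists for every $t = 1/N$, $N \in \N$.

\begin{Defn}
Let $\beta, b \in \R$ and $\gamma \geq 0$. A \emph{Meixner distribution} is a measure with
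\[
\beta_n = nb + \beta, \qquad \gamma_n = (n+1)(nc + \gamma) \qquad (n \geq 0),
\]
where $c \geq 0$ or $c = -\gamma/N$ for some $N \in \N$. A \emph{free Meixner distribution} is a measure with $\beta_0 = \beta$, $\gamma_0 = \gamma$ and
\[
\beta_n = b + \beta, \qquad \gamma_n = c + \gamma \qquad (n \geq 1),
\]
where $c \geq -\gamma$. Both classes contain the point masses, for which $\gamma = 0$.
\end{Defn}

\section{The free convolution.}
\label{Section:Free}

We start with the lemma used for all three convolutions. It holds in either convention. Call a series in $\R[t][[z]]$ an \emph{error term} if it is zero, or if its lowest term is $a z^k$ with $k \geq 3$ and $a$ independent of $t$.

\begin{Lemma}
\label{Lemma:Main}
Let $h_n = e_n + O(z^{n+1})$ be series in $\R[t][[z]]$ such that
\begin{equation}
\label{Perturbed}
D h_n = (1 + \eps_n) h_{n-1} + B_n h_n + C_n h_{n+1} \qquad (n \geq 0, \ h_{-1} = \eps_0 = 0),
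\end{equation}
where the $\eps_n$ are error terms, $B_n, C_n \in \R[t]$, and no $C_n$ is constant. Suppose that for each $t \in \N$, $h_0$ is the moment series of a measure $\nu_t$. If $\{\nu_t\}$ has polynomial Jacobi parameters, then every $\eps_n$ is zero.
\end{Lemma}

\begin{proof}
Let $f_n \in \R[t][[z]]$ solve \eqref{Tableau} for the Jacobi parameters $\beta_n(t), \gamma_n(t)$. By \eqref{Criterion}, $f_0 = h_0$ for all $t \in \N$, and hence identically in $t$. Suppose that $f_j = h_j$ for $j \leq n$. Subtracting \eqref{Perturbed} from \eqref{Tableau},
\[
(\beta_n(t) - B_n) h_n + \gamma_n(t) f_{n+1} - C_n h_{n+1} = \eps_n h_{n-1} = O(z^{n+2}).
\]
The coefficient of $z^n$ gives $\beta_n(t) = B_n$, and then that of $z^{n+1}$ gives $\gamma_n(t) = C_n$. Thus
\begin{equation}
\label{Divisibility}
C_n (f_{n+1} - h_{n+1}) = \eps_n h_{n-1}.
\end{equation}
If $\eps_n \neq 0$, the lowest coefficient on the right is a non-zero constant, which $C_n$ cannot divide. So $\eps_n = 0$ and $f_{n+1} = h_{n+1}$, and the induction continues.
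\end{proof}

The error terms will come from the Riccati equation. Let $u = z + O(z^2)$ be any series in $\R[[z]]$. In either convention, matching the coefficients of $z$ and $z^2$ gives unique $b, c \in \R$ such that
\begin{equation}
\label{Riccati}
Du = 1 + bu + cu^2 + \eps, \qquad \eps \in z^3 \R[[z]].
\end{equation}
In the other direction, for any given $b, c$, the equation with $\eps = 0$ can be solved for $u$ one coefficient at a time.

For the rest of this section the convention is the ordinary one. Given $u$ and numbers $\beta, \gamma$, define $m = 1 + O(z)$ in $\R[t][[z]]$ recursively by
\begin{equation}
\label{Free-m}
Dm = t(\beta + \gamma U) m, \qquad \text{where } w = zm, \quad U = u(w).
\end{equation}
Dividing by $m$, we get
\begin{equation}
\label{Change}
\frac{1}{z} = \frac{1}{w} + \beta t + \gamma t U.
\end{equation}
Multiply this by $U$, and evaluate $U/w$ by substituting $w$ for $z$ in \eqref{Riccati}. The result is
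\begin{equation}
\label{Free-identity}
\frac{U}{z} = 1 + \eps(w) + (b + \beta t) U + (c + \gamma t) U^2.
\end{equation}
Since $w = z + O(z^2)$, the series $\eps(w)$ has the same lowest term as $\eps$, so it is an error term. Now put $h_n = m U^n$. For $n \geq 1$ we have $D h_n = h_{n-1} U/z$, and so
\begin{equation}
\label{Free-recursion}
\begin{aligned}
D h_0 &= \beta t \, h_0 + \gamma t \, h_1, \\
D h_n &= (1 + \eps(w)) h_{n-1} + (b + \beta t) h_n + (c + \gamma t) h_{n+1} \qquad (n \geq 1).
\end{aligned}
\end{equation}

\begin{Thm}
\label{Thm:Free}
If the powers $\mu_t = \mu^{\boxplus t}$ have polynomial Jacobi parameters, then $\mu$ is a free Meixner distribution.

Conversely, let $\mu$ be a free Meixner distribution with parameters $\beta, \gamma, b, c$. Then $\mu_t$ exists for all $t \geq 0$ with $c + \gamma t \geq 0$, and
\begin{equation}
\label{J-free}
J(\mu_t) =
\begin{pmatrix}
\beta t, & b + \beta t, & b + \beta t, & \ldots \\
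\gamma t, & c + \gamma t, & c + \gamma t, & \ldots
\end{pmatrix}.
\end{equation}
It is $\boxplus$-infinitely divisible exactly when $c \geq 0$, and then
\[
R^\mu(z) = \beta z + \gamma z^2 \int_\R \frac{d\rho(x)}{1 - xz},
\qquad \text{where }
J(\rho) =
\begin{pmatrix}
b, & b, & \ldots \\
c, & c, & \ldots
\end{pmatrix}.
\]
\end{Thm}

\begin{proof}
Let $\beta, \gamma$ be the mean and variance of $\mu$. For the first claim we may assume $\gamma > 0$. Define $u$ by
\begin{equation}
\label{Free-u}
R^\mu(z) = z(\beta + \gamma u).
\end{equation}
By \eqref{Free-cumulants} and \eqref{Free-m}, $h_0 = m$ is the moment series of $\mu_t$. Lemma~\ref{Lemma:Main}, applied to \eqref{Free-recursion}, gives $\eps = 0$. Now \eqref{Free-recursion} is of the form \eqref{Tableau}, so \eqref{Criterion} gives \eqref{J-free}. Taking $t = 1$, we see that $\mu$ is a free Meixner distribution.

For the converse, let $u$ solve \eqref{Riccati} with $\eps = 0$. By \eqref{Free-recursion} and \eqref{Criterion}, for each real $t$ a measure has the parameters \eqref{J-free} if and only if its moment series is $m$. In particular, $m$ is the moment series of $\mu$ at $t = 1$, and comparing \eqref{Free-m} with \eqref{Free-cumulants} gives \eqref{Free-u}. So a measure is the $t$-th power of $\mu$ if and only if it has the parameters \eqref{J-free}. By Favard's theorem there is such a measure when $t \geq 0$ and $c + \gamma t \geq 0$. If $c \geq 0$, this covers all $t \geq 0$. If $c < 0$, then $\gamma > 0$, and \eqref{Positivity} fails for all small $t > 0$.

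Finally, since $u/z = 1 + bu + cu^2$, the series $f_n = u^{n+1}/z$ satisfy \eqref{Tableau} with $\beta_n = b$, $\gamma_n = c$. So for $c \geq 0$, $u/z$ is the moment series of $\rho$, and \eqref{Free-u} is the stated formula for $R^\mu$.
\end{proof}

\section{The classical convolution.}

In this section the convention is the exponential one. Given $\beta, \gamma$ and $u$ as in \eqref{Riccati}, define $m = 1 + O(z)$ in $\R[t][[z]]$ by
\begin{equation}
\label{Classical-m}
Dm = t(\beta + \gamma u) m,
\end{equation}
and put $h_n = m u^n/n!$, $h_{-1} = 0$. The product rule gives $D h_n = (Du) h_{n-1} + t(\beta + \gamma u) h_n$. Since $u h_{n-1} = n h_n$, this says that for $n \geq 0$,
\begin{equation}
\label{Classical-recursion}
D h_n = (1 + \eps) h_{n-1} + (nb + \beta t) h_n + (n+1)(nc + \gamma t) h_{n+1}.
\end{equation}

\begin{Thm}
\label{Thm:Classical}
The powers $\mu^{\ast t}$ have polynomial Jacobi parameters if and only if $\mu$ is a Meixner distribution. In that case, whenever $\mu^{\ast t}$ exists, it has the parameters
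\begin{equation}
\label{J-classical}
\beta_n(t) = nb + \beta t, \qquad \gamma_n(t) = (n+1)(nc + \gamma t).
\end{equation}
\end{Thm}

\begin{proof}
Suppose the parameters are polynomial. We may assume that $\mu$ has mean $\beta$ and variance $\gamma > 0$. Choose $u$ so that $\beta + \gamma u$ is the sum in \eqref{Classical-cumulants}. Then $h_0 = m$ is the moment series of $\mu^{\ast t}$. Lemma~\ref{Lemma:Main}, applied to \eqref{Classical-recursion}, gives $\eps = 0$, and then \eqref{Criterion} gives \eqref{J-classical}. By \eqref{Positivity} at $t = 1$, either $c \geq 0$ or $Nc + \gamma = 0$ for some $N \in \N$. So $\mu$ is a Meixner distribution.

Conversely, let $\mu$ be a Meixner distribution with parameters $\beta, \gamma, b, c$, and let $u$ solve \eqref{Riccati} with $\eps = 0$. By \eqref{Classical-recursion} and \eqref{Criterion}, a measure has the parameters \eqref{J-classical} if and only if its moment series is $m$. Taking $t = 1$ shows that $\beta + \gamma u$ is the sum in \eqref{Classical-cumulants} for $\mu$. So by \eqref{Classical-m}, $\mu^{\ast t}$ has moment series $m$, and hence the parameters \eqref{J-classical}.
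\end{proof}

\begin{Remark}
Here the lemma is needed only up to the step $n = 1$. At that step \eqref{Divisibility} reads
\[
2(c + \gamma t)(f_2 - h_2) = \eps \, m,
\]
and the classification amounts to setting $t = -c/\gamma$ in this identity.
\end{Remark}

\begin{Cor}
Let $T(t)$ be a tridiagonal matrix with entries in $\R[t]$. If $\mu^{\ast t}$ is its spectral measure for $t \in \N$, in the sense that $s_k(\mu^{\ast t}) = (T(t)^k)_{00}$ for all $k$, then $\mu$ is a Meixner distribution.
\end{Cor}

\begin{proof}
A closed walk on $\{0, 1, 2, \ldots\}$ crosses each edge equally often in the two directions. So $(T^k)_{00}$ equals $a_{k,0}$ for the parameters $\beta_n = T_{n,n}$ and $\gamma_n = T_{n,n+1} T_{n+1,n}$, which are polynomials in $t$. Apply \eqref{Criterion} and Theorem~\ref{Thm:Classical}.
\end{proof}

\section{The two-state free convolution.}

We return to the ordinary convention, and keep the notation of Section~\ref{Section:Free}. Take in addition numbers $\wt{\beta}, \wt{\gamma}$ and a series $\wt{u} = z + O(z^2)$ in $\R[[z]]$. As in \eqref{Riccati}, there are unique $\wt{b}, \wt{c} \in \R$ such that
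\begin{equation}
\label{Riccati-tilde}
\wt{u}/z = 1 + \wt{b} \, \wt{u} + \wt{c} \, \wt{u} u + \wt{\eps}, \qquad \wt{\eps} \in z^3 \R[[z]].
\end{equation}
Put $\wt{U} = \wt{u}(w)$, and define $\wt{m} = 1 + O(z)$ in $\R[t][[z]]$ by
\begin{equation}
\label{Two-state-m}
D\wt{m} = t(\wt{\beta} + \wt{\gamma} \wt{U}) \wt{m}.
\end{equation}
Multiplying \eqref{Change} by $\wt{U}$ and using \eqref{Riccati-tilde}, we get
\begin{equation}
\label{Two-state-identity}
\frac{\wt{U}}{z} = 1 + \wt{\eps}(w) + (\wt{b} + \beta t) \wt{U} + (\wt{c} + \gamma t) \wt{U} U.
\end{equation}
Let $\wt{h}_0 = \wt{m}$, and $\wt{h}_n = \wt{m} \wt{U} U^{n-1}$ for $n \geq 1$. Then $D\wt{h}_1 = \wt{h}_0 \wt{U}/z$, and $D\wt{h}_n = \wt{h}_{n-1} U/z$ for $n \geq 2$. So \eqref{Two-state-m}, \eqref{Two-state-identity} and \eqref{Free-identity} give, respectively,
\begin{equation}
\label{Two-state-recursion}
\begin{aligned}
D\wt{h}_0 &= \wt{\beta} t \, \wt{h}_0 + \wt{\gamma} t \, \wt{h}_1, \\
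D\wt{h}_1 &= (1 + \wt{\eps}(w)) \wt{h}_0 + (\wt{b} + \beta t) \wt{h}_1 + (\wt{c} + \gamma t) \wt{h}_2, \\
D\wt{h}_n &= (1 + \eps(w)) \wt{h}_{n-1} + (b + \beta t) \wt{h}_n + (c + \gamma t) \wt{h}_{n+1} \qquad (n \geq 2).
\end{aligned}
\end{equation}
Like $\eps(w)$, the series $\wt{\eps}(w)$ is an error term.

\begin{Thm}
\label{Thm:Two-state}
Let $\wt{\mu}, \mu$ have means $\wt{\beta}, \beta$ and variances $\wt{\gamma}, \gamma$, and write $(\wt{\mu}_t, \mu_t) = (\wt{\mu}, \mu)^{\boxplus_c t}$. Suppose that $\wt{\gamma}, \gamma > 0$ and that $\{\wt{\mu}_t\}$ has polynomial Jacobi parameters. Then there are $b, \wt{b} \in \R$ and $c, \wt{c} \geq -\gamma$ such that for $t \in \N$, $J(\mu_t)$ is given by \eqref{J-free} and
\begin{equation}
\label{J-two-state}
J(\wt{\mu}_t) =
\begin{pmatrix}
\wt{\beta} t, & \wt{b} + \beta t, & b + \beta t, & b + \beta t, & \ldots \\
\wt{\gamma} t, & \wt{c} + \gamma t, & c + \gamma t, & c + \gamma t, & \ldots
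\end{pmatrix}.
\end{equation}
In particular, the Jacobi parameters of $\wt{\mu}$ and $\mu$ satisfy $\wt{\beta}_{n+1} = \beta_n = \beta_1$ and $\wt{\gamma}_{n+1} = \gamma_n = \gamma_1$ for all $n \geq 1$.

Conversely, let $\mu$ and $\wt{\mu}$ be given by \eqref{J-free} and \eqref{J-two-state} at $t = 1$, with point masses allowed. Then $(\wt{\mu}_t, \mu_t)$ exists, and is given by these formulas, for all $t \geq 0$ with $c + \gamma t \geq 0$ and $\wt{c} + \gamma t \geq 0$. For $\wt{\gamma}, \gamma > 0$, the pair is $\boxplus_c$-infinitely divisible exactly when $c, \wt{c} \geq 0$. Whenever $c, \wt{c} \geq 0$,
\[
R^{\wt{\mu},\mu}(z) = \wt{\beta} z + \wt{\gamma} z^2 \int_\R \frac{d\wt{\rho}(x)}{1 - xz},
\qquad \text{where }
J(\wt{\rho}) =
\begin{pmatrix}
\wt{b}, & b, & b, & \ldots \\
\wt{c}, & c, & c, & \ldots
\end{pmatrix}.
\]
\end{Thm}

\begin{Remark}
Nothing is assumed about the Jacobi parameters of $\mu_t$. The hypothesis $\wt{\gamma}, \gamma > 0$ says precisely that the coefficients $C_n$ in \eqref{Two-state-recursion} are non-constant. For $\gamma = 0$ the classification fails, see Proposition~7 of \cite{AM12}.
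\end{Remark}

\begin{proof}[Proof of Theorem~\ref{Thm:Two-state}]
Define $u$ and $\wt{u}$ by
\begin{equation}
\label{Two-state-u}
R^\mu(z) = z(\beta + \gamma u), \qquad R^{\wt{\mu},\mu}(z) = z(\wt{\beta} + \wt{\gamma} \wt{u}).
\end{equation}
By \eqref{Free-cumulants}, \eqref{Free-m} and \eqref{Two-state-m}, $m$ and $\wt{m}$ are the moment series of $\mu_t$ and $\wt{\mu}_t$. Lemma~\ref{Lemma:Main}, applied to \eqref{Two-state-recursion}, gives $\wt{\eps} = \eps = 0$. Now both \eqref{Free-recursion} and \eqref{Two-state-recursion} are of the form \eqref{Tableau}, so \eqref{Criterion} gives \eqref{J-free} and \eqref{J-two-state}. The bounds $c, \wt{c} \geq -\gamma$ follow from \eqref{Positivity} at $t = 1$.

For the converse, let $u$ solve \eqref{Riccati} with $\eps = 0$, and let $\wt{u} = z/(1 - \wt{b} z - \wt{c} z u)$, so that \eqref{Riccati-tilde} holds with $\wt{\eps} = 0$. By \eqref{Free-recursion}, \eqref{Two-state-recursion} and \eqref{Criterion}, two measures have the parameters \eqref{J-free} and \eqref{J-two-state} if and only if their moment series are $m$ and $\wt{m}$. Taking $t = 1$ and comparing with \eqref{Free-cumulants} gives \eqref{Two-state-u}. So a pair is the $t$-th power of $(\wt{\mu}, \mu)$ if and only if it has these parameters. Favard's theorem provides such a pair in the stated range, which contains all $t \geq 0$ if $c, \wt{c} \geq 0$. If $\wt{\gamma}, \gamma > 0$ and one of $c, \wt{c}$ is negative, then \eqref{Positivity} fails for all small $t > 0$.

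Finally, \eqref{Riccati} and \eqref{Riccati-tilde} with $\eps = \wt{\eps} = 0$ show that the series $f_n = \wt{u} u^n/z$ satisfy
\[
D f_0 = \wt{b} f_0 + \wt{c} f_1, \qquad D f_n = f_{n-1} + b f_n + c f_{n+1} \quad (n \geq 1).
\]
So for $c, \wt{c} \geq 0$, $\wt{u}/z$ is the moment series of $\wt{\rho}$, and \eqref{Two-state-u} gives the formula for $R^{\wt{\mu},\mu}$.
\end{proof}

\end{document}
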